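\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calG{\mathcal{G}}
\def\calK{\mathcal{K}}
\def\calQ{\mathcal{Q}}
\def\calS{\mathcal{S}}
\def\sO{\mathsf{O}}
\def\sR{\mathsf{R}}
\def\sL{\mathsf{L}}
\def\su{\mathsf{u}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Sierpinski gaskets in reaction-diffusion systems]{Pulse replication and structurally stable Sierpinski gaskets in 1D excitable reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}: 35K57; 35B36; 37B15; 28A80}

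\begin{document}

\begin{abstract}
We prove that replication and cancellation of pulses in a homogeneous two-component reaction-diffusion system can generate a Sierpinski gasket for all time, and that this behaviour is structurally stable. For every $W$ we find an open set of systems that follow the cellular automaton rule 90 forever, from an open set of stimuli for each seed of width at most $W$ on one sublattice. The set contains systems with polynomial kinetics and two positive diffusivities. The medium has neither a lattice nor a clock, and every pulse is displaced by its neighbours. We show that the self-similarity of the gasket makes these displacements cancel wherever two pulses meet.
\end{abstract}

\maketitle

\section{Introduction}
We consider reaction-diffusion systems
\begin{equation}\label{RD}
u_t=u_{xx}+f(u,v),\qquad v_t=Dv_{xx}+g(u,v),\qquad x\in\R,\ t\ge0,
\end{equation}
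with $D\ge 0$ and a stable rest state, and compare them with the cellular automaton
\[
c^{\,n+1}_k=c^{\,n}_{k-1}+c^{\,n}_{k+1}\mod 2,
\]
known as \emph{rule 90}. On configurations supported on one parity class of $\Z$, this rule describes an excitable medium with replication: an excited cell returns to rest and excites both neighbours, and two excitations that arrive at the same cell cancel. The space-time diagram of a single excited cell is a discrete Sierpinski gasket \cite{Wi}.

Kesseb\"ohmer, Rademacher and Ulbrich \cite{KRU} determined the recurrent dynamics and the entropy of the Greenberg-Hastings automata, in which pulses only annihilate, as a model for strong pulse interaction in partial differential equations. They close with two problems: how automata that produce Sierpinski gaskets are related to continuous excitable media, and whether a simple automaton can be tied quantitatively to a continuum model. The numerical evidence is well known. Self-replication was observed in the Gray-Scott model \cite{Pe,PSS,RPP}, and Hayase and Ohta \cite{HO1,HO2} found gaskets in several systems of the form \eqref{RD}.

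Analytical work has treated ingredients of this picture. Mechanisms for the onset of replication are studied in \cite{NU,DKP,CRS}, and well separated pulses in \cite{SW,ZM}. Collisions have been analysed for a scalar excitable equation in \cite{PRU}, where diffusion was found to erase the positional information on which the automaton relies. Turaev and Zelik \cite{TZ} obtained space-time chaos on special invariant sets of a Ginzburg-Landau equation. Chemical designs for emulating automata \cite{SS} supply the grid from the outset. To our knowledge, no solution of a homogeneous reaction-diffusion system has been proved to grow a gasket from a localised stimulus.

The obstacle is the absence of a lattice and a clock. The place and time at which a pulse is born depend slightly on the pulses around it. By translation invariance nothing corrects such a displacement, and all descendants inherit it. On the other hand, two pulses that must cancel in generation $2^j$ may have had separate ancestors for almost $2^j$ generations, and they must still meet with a fixed accuracy. Making the interaction weak therefore gives only a finite piece of the gasket.

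We show that the whole gasket occurs nevertheless, and without any tuning of parameters (Theorem~\ref{main}). For every $W$ there is a $C^1$-open set of kinetics such that, for all small $D\ge0$, system \eqref{RD} reproduces the entire orbit of every seed of width at most $W$. It does so for a set of initial data that is open in the supremum norm. The set of kinetics contains polynomials, and two components are the minimum. The key observation is that the two lines of descent leading to any cancellation form a parallelogram. Opposite sides of it pass through congruent parts of the gasket, so their accumulated displacements differ by a small amount, however long they are.

Our kinetics are constructed for the purpose, and we do not treat the particular equations of \cite{HO1,HO2}. The component $u$ is a diffusing messenger, and $v$ is an excitable variable that fires after $u$ has stayed long enough in a narrow band. Pulses are thus short bursts which create their offspring at a distance. The design borrows saltatory propagation from fire-diffuse-fire models \cite{PKP} and band detection from synthetic pattern formation \cite{Ba}.

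Section~\ref{s:prelim} collects the combinatorics of the automaton. Section~\ref{s:medium} defines the medium and describes a single pulse. In Section~\ref{s:main} we state and prove the main results, and Section~\ref{s:outlook} discusses what remains open.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{The automaton}
A \emph{site} $z=(a,b)\in\Z^2$ stands for cell $a-b$ in generation $a+b$. We put $|z|\coloneqq\max\{|a|,|b|,|a+b|\}$. A \emph{seed of width at most $W$} is a polynomial $\Pi=\sum\Pi_iX^i\in\mathbb F_2[X]$ with $\Pi_0=1$ and degree at most $W$. Its orbit under rule 90 is the set of \emph{active} sites
\[
\calA\coloneqq\{(a,b): a+b\ge0,\ X^a\text{ occurs in }\Pi\cdot(1+X)^{a+b}\}.
\]
If $z=(a,b)\in\calA$ and $a+b\ge1$, exactly one of $(a-1,b)$ and $(a,b-1)$ is active. We call it the \emph{parent} $z^-$, and put $o_z=+1$ in the first case and $o_z=-1$ in the second. In generation $0$ we put $o_z=+1$.

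For $\Pi=1$ we write $\calG$ for $\calA$. By Lucas' theorem, $\calG$ consists of the pairs $a,b\ge0$ without a common binary digit $1$. The \emph{address} of such a pair is obtained by writing $\sO,\sR,\sL$ for the digit pairs $(0,0),(1,0),(0,1)$, with the least significant digits last. A \emph{triangle of level $j$} is obtained by prescribing all but the last $j$ letters. Its three \emph{corners} are the sites whose last $j$ letters are equal. Its \emph{right side} and \emph{left side} consist of the sites whose last $j$ letters lie in $\{\sO,\sR\}$ and $\{\sO,\sL\}$, respectively. Triangles of equal level are translates of each other.

We join the sites with addresses $\su\mathsf{X}\mathsf{Y}^i$ and $\su\mathsf{Y}\mathsf{X}^i$, where $\mathsf X\ne\mathsf Y$ and $i\ge0$, by a \emph{link}. This gives the familiar Tower of Hanoi graph. The links with $\sO\in\{\mathsf X,\mathsf Y\}$ join parent and child. We call the other links \emph{bridges}; they join two sites whose common offspring cancels. A link that leaves a triangle starts at one of its corners.

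\begin{lemma}\label{l:chain}
Any two sites $w,w'$ of a triangle are joined within it by at most $4|w-w'|$ links.
\end{lemma}
\begin{proof}
By induction, a triangle of level $i$ has link diameter at most $2^i-1$. Let the smallest triangle containing $w\neq w'$ have level $j+1$, and use coordinates $a,b$ and $2^{j+1}-1-a-b$ relative to it. Each binary digit belongs to exactly one of these three numbers, so by symmetry we may assume that $w$ begins with $\sO$ and $w'$ with $\sR$. Then $0\le 2^j-1-a(w)<|w-w'|$. Hence $w$ shares with $\sO\sR^j$ a triangle of some level $i$ with $2^i\le2|w-w'|$. The same holds for $w'$ and $\sR\sO^j$, and these two corners are linked.
\end{proof}

A general orbit is a thickened copy of $\calG$. Fix a power of two $N>4W^2$. For $w\in\calG$ let $Z_w\coloneqq\{Nw+(i,-i):\Pi_i=1\}$. The \emph{cluster} $\calC_w$ consists of $Z_w$ and its descendants in the following $N-1$ generations.

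\begin{lemma}\label{l:cells}
The clusters partition $\calA$. The set $\calC_w-Nw$, with its parent relations, depends only on which of $w\pm(1,-1)$ belong to $\calG$. If $w$ has the parent $w^-$ in $\calG$, then all of $Z_w$ descends from a single site of $Z_{w^-}$, along paths that depend only on $w-w^-$ up to translation.
\end{lemma}
\begin{proof}
The first two claims follow from $(1+X)^{Nn}=(1+X^N)^n$ and $N>W$. For the third, assume by symmetry that $w=w^-+(0,1)$. The only copy of the seed in the domain of dependence of $Z_w$, taken $N$ generations back, is $Z_{w^-}$. So we may take $w^-=0$.

Let $c_i(n)$ be the coefficient of $X^i$ in $\Pi\cdot(1+X)^n$. Then $c_0\equiv1$ and $c_i(n+1)=c_i(n)+c_{i-1}(n)$. For $1\le i\le W$, the sequence $c_i$ is therefore non-constant, and it has a period of at most $2W$. Traced backwards, a line of descent spends at most $2W$ generations at each of these indices, and its index never increases. It reaches the index $0$ within $2W^2$ generations and stays there.
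\end{proof}

\subsection{Analytic setting}
The fundamental solution of $u_t=u_{xx}-u$ is $G(x,t)\coloneqq(4\pi t)^{-1/2}e^{-t-x^2/4t}$ for $t>0$, extended by zero to $t\le0$. We use
\begin{equation}\label{kernel}
t+\frac{x^2}{4t}=|x|+\frac{(t-|x|/2)^2}{t}\ge\max\{|x|,t\},\qquad \int_0^\infty G(x,t)\,dt=\tfrac12e^{-|x|}.
\end{equation}
The supremum norm is denoted by $\|\cdot\|$. The medium depends on a parameter $\ell$, which is chosen last and is always assumed to be large. Up to and including \S\ref{s:global}, the constants $c,C>0$ and those implied by $O(\cdot)$ do not depend on $\ell$.

\section{The replicating medium}\label{s:medium}

\subsection{The kinetics}
Let $\chi$ be smooth, zero on $(-\infty,0]$, strictly increasing on $[0,1]$ and equal to one on $[1,\infty)$. Put
\[
\lambda=100,\quad\vartheta=2\cdot10^5,\quad Y=2(\vartheta+2)^2+20,\quad s_0=2\vartheta,\quad s_1=s_0+10,\quad\Lambda=e^\ell\sqrt{2\pi\ell}.
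\]
The life of a pulse has three stages.

\emph{Detection.} Let $b\colon\R\to[0,2\lambda]$ be smooth, supported in $[-11,11]$ and equal to $2\lambda$ on $[-10,10]$. Let $\kappa(v)=1-\chi(v-200)$. Let $g_*$ be smooth with $g_*'\le1$, with $g_*(v)=-\lambda v$ for $v\le1$ and $g_*(v)=1$ for $v\ge200$. On $(0,\infty)$ we require $-\lambda-1\le g_*\le1$ and a single zero, which is simple. For $|y|\le Y$ solve
\begin{equation}\label{detect}
v_s=g_*(v)+b(-y-2s^2)\kappa(v),\qquad v(y,-s_0)=0,
\end{equation}
and put $p^0(y)\coloneqq v(y,s_1)$ and $M\coloneqq\max p^0$. For $y=0$ we have $v_s\ge99$ as long as $|s|\le\sqrt5$ and $v\le200$, so $M\ge210$. For $y=\pm Y$ the term with $b$ acts for a time of at most $11/\vartheta$, so $p^0(\pm Y)\le1/4$.

\emph{Delay.} Modify $g_*$ inside $[M+1,M+11]$ to a smooth function $g_0$ which satisfies $0<g_0\le1$ and $|g_0'|\le1$ there, and $\int_{M+1}^{M+11}dv/g_0=\ell$. Put $V\coloneqq M+21$. The flow of $g_0$ takes the time $\ell+11$ from $M$ to $V$.

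\emph{Emission.} Let $K\ge5$ and $B$ be large constants. Let $\psi$ be smooth and non-decreasing, with $\psi=0$ on $(-\infty,1]$, $1\le\psi\le2$ on $[2,\infty)$ and $\psi'\ge1/2$ on $[K,K+1]$. Writing $\bar u=u/\Lambda$ and $\bar v=v-V$, we define
\begin{equation}\label{kin}
\begin{aligned}
h(\bar u,\bar v)&\coloneqq B\big[\chi(\bar v)+\chi(\bar v+2)\psi(\bar u)\big],\\
f(u,v)&\coloneqq-u+\Lambda\ell\,h(\bar u,\bar v),\\
g(u,v)&\coloneqq\big(1-\chi(\bar u-K)\big)\big[g_0(v)+b(\ell\log u)\kappa(v)\big]-\chi(\bar u-K)\lambda v,
\end{aligned}
\end{equation}
where $b(\ell\log u)=0$ for $u\le0$. We say that $u$ is \emph{in the band} if $|\ell\log u|\le11$. Note that
\begin{equation}\label{gv}
\partial_vg\le1\quad\text{everywhere},\qquad g=-\lambda v+b(\ell\log u)\quad\text{for }v\le1.
\end{equation}

\begin{remark}\label{r:equil}
The origin is the only stable equilibrium of \eqref{kin}. Indeed, the equilibria with $h=0$ are the origin and a saddle, which is the threshold of excitation. At an equilibrium with $h>0$ we have $\chi(\bar u-K)=1/(1+\lambda v)$ and $h=\bar u/\ell$. Hence $\bar v<0$, and the trace of the Jacobian is at least $-1+K/4-1/v>0$.
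\end{remark}

Emission takes place on a spatial scale $1/\ell$. Let $J\coloneqq\{p^0\ge M-7\}$. In the variables $(y,\sigma)\in J\times[-2,2]$ it is governed by
\begin{equation}\label{emit}
\begin{aligned}
q&=\big(h(\bar u,\bar v)+\zeta\big)_+,\\
\bar u(y,\sigma)&=e(y,\sigma)+\iint G\big(\tfrac{y-y'}\ell,\sigma-\sigma'\big)q(y',\sigma')\,dy'd\sigma',\\
v_\sigma&=\big(1-\chi(\bar u-K)\big)g_0(v)-\chi(\bar u-K)\lambda v,\qquad\bar v(y,-2)=p(y)-M-2.
\end{aligned}
\end{equation}
Here $p$ is the profile after detection, $e$ is the field of all other pulses, and $\zeta$ will account for perturbations of the system. We extend $q$ by zero and write $q=\mathcal E(p,e,\zeta)$.

\begin{lemma}\label{l:emit}
Choose $K$, then $B$, and then $\ell$ sufficiently large. For $\|p-p^0\|\le1/10$, $\|e\|\le1/\ell$ and $\|\zeta\|\le1$, problem \eqref{emit} has a unique solution. It is Lipschitz continuous in $(p,e,\zeta)$ for the supremum norms, uniformly in $\ell$. If $\zeta=0$, then
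\begin{enumerate}[label=(\roman*)]
\item $\bar v\le-2/5$ and $\bar u\le1/2$ for $\sigma\le-1/2$, while $\bar v\le-3$ for $\sigma\ge3/4$;
\item at each point, $\bar v\ge-10$ or $\bar u\ge2$;
\item $\iint q\ge c_1B$, with $c_1>0$ independent of $B$ and $\ell$.
\end{enumerate}
\end{lemma}
The proof is given in Appendix~\ref{app}. We fix $\tau_0\ge1$ with $(V+3)e^{-\lambda\tau_0}\le1/4$ and require in addition that
\begin{equation}\label{flush}
\tfrac12c_1B\,G(x,t)\ge K+2\qquad\text{for }|x|\le2\vartheta+5,\ 1\le t\le\tau_0+3.
\end{equation}

\subsection{The signal of a single pulse}
Let $q^0\coloneqq\mathcal E(p^0,0,0)$.

\begin{definition}
The set of shapes $\calQ^\pm$ consists of the measurable $q\ge0$ that vanish outside $[-Y,Y]\times[-1,1]$, are $3/4$-H\"older in $\sigma$ with constant at most $\ell^2$, and satisfy $|q(y,\sigma)-q^0(\pm y,\sigma)|\le\ell^{-1/2}$. The signal of a shape is
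\[
U_q(x,t)\coloneqq\Lambda\iint G(x-y/\ell,t-\sigma)q(y,\sigma)\,dyd\sigma .
\]
\end{definition}
The integral in \eqref{emit} solves a heat equation with a source of size $O(\ell)$, so its H\"older constant in time is $O(\ell)$. Hence $q^0\in\calQ^+$. Every shape has mass between $c_1B/2$ and $C$.

\begin{lemma}\label{l:signal}
Let $q,q'\in\calQ^+\cup\calQ^-$, $r=|x|$ and $R=\max\{r,t\}$. Let $m$ be the mass of $q$.
\begin{enumerate}[label=(\roman*)]
\item We have $U_q=0$ for $t\le-1$, and $0\le U_q\le C\Lambda e^{-R}$. The functions $U_q$, $\partial_xU_q$ and their first derivatives are bounded by $e^{1.01\ell-0.99R}$. The function $U_q-U_{q'}$ and its $x$-derivative are bounded by $e^{1.01\ell-0.99R}\|q-q'\|$.
\item Let $r\le1.2\ell$ and $t\le1.2\ell+1$. Then $\partial_tU_q\ge\frac\vartheta{2\ell}U_q$ if $t\le r/2-\vartheta$, and $\partial_tU_q\le-\frac\vartheta{2\ell}U_q$ if $t\ge r/2+\vartheta$.
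\item For $\ell/2\le r\le1.2\ell$ and $r/2-2\vartheta\le t\le0.61\ell$,
\[
\log U_q=\ell+\log m-r-\frac{(t-r/2)^2}t-\frac12\log\frac{2t}\ell+O\Big(\frac{1+|t-r/2|}\ell\Big).
\]
\item There is a point $(x_*,t_*)$, Lipschitz in $q$ uniformly in $\ell$, such that
\begin{equation}\label{peak}
\ell\log U_q(x_*+\xi,\,t_*+\xi/2+s)=-(\ell+\tfrac12)\xi-2s^2+O(1/\ell)
\end{equation}
for $(\xi,s)$ in any fixed bounded set. The remainder is Lipschitz in $q$ with constant $O(1/\ell)$. If $\bar\sigma$ is the mean of $\sigma$ under $q/m$, then $x_*=\ell+\log m+O(1/\ell)$ and $t_*=x_*/2+\bar\sigma-1/4+O(1/\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Away from the support of the source, this follows from \eqref{kernel}, since derivatives of $G$ only add polynomial factors. Near the support, the $L^1(dx)$-norms of $G_x$, $G_t$ and $G_{xt}$ are $O(t^{-1/2})$, $O(t^{-1})$ and $O(t^{-3/2})$. Together with the H\"older bound this gives bounds $C\Lambda\ell^3$. The equation then bounds $\partial_x^2U_q$.

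(ii) We have $\partial_t\log G=(x^2/4-t^2)/t^2-1/(2t)$. The inequalities therefore hold for each point of the source, and $q\ge0$.

(iii) By \eqref{kernel}, $\log(\Lambda G)=\ell-r-(t-r/2)^2/t-\frac12\log(2t/\ell)$. The stated error bounds the variation of this expression over the source.

(iv) Put $x=\ell+\xi$ and $t=x/2+\varsigma$ with bounded $\xi,\varsigma$. Then
\[
\log\big(\Lambda G(x-y/\ell,t-\sigma)\big)=-\xi+\ell^{-1}\big[y-2(\varsigma-\sigma)^2-\xi/2-(\varsigma-\sigma)\big]+O(\ell^{-2}),
\]
and integration gives
\[
\ell\log U_q=\ell\log m-(\ell+\tfrac12)\xi-2(\varsigma-\bar\sigma+\tfrac14)^2+c(q)+\ell^{-1}\mathsf r(\xi,\varsigma;q).
\]
Here $c$, $\mathsf r$ and the derivatives of $\mathsf r$ in $(\xi,\varsigma)$ are bounded and Lipschitz in $q$, uniformly in $\ell$. By the implicit function theorem, the equations $U_q=1$, $\partial_tU_q=0$ have a unique solution $(x_*,t_*)$ with the stated asymptotics. Expansion about this point gives \eqref{peak}.
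\end{proof}

With $\xi=y/\ell$, formula \eqref{peak} gives the input $-y-2s^2$ of \eqref{detect}, up to $O(1/\ell)$. A pulse therefore creates a child to its right, whose shape hardly depends on that of the parent. The \emph{step} from parent to child is
\[
\Delta^+(q)\coloneqq(x_*,\ t_*+s_1+\ell+11),
\]
and the step $\Delta^-(q)$ to the left is defined by reflection. Put $(d,T)\coloneqq\Delta^+(q^0)$. Then $d=\ell+O(1)$ and $T=3\ell/2+O(1)$, and all shapes satisfy
\begin{equation}\label{steps}
|\Delta^\pm(q)-(\pm d,T)|\le C\ell^{-1/2},\qquad|\Delta^\pm(q)-\Delta^\pm(q')|\le C\|q-q'\|.
\end{equation}

\section{The gasket and its structural stability}\label{s:main}

Let $\mathbf L(a,b)\coloneqq((a-b)d,(a+b)T)$. For a seed $\Pi$, choose a smooth and compactly supported \emph{stimulus} $v_\Pi\ge0$ as follows. Whenever $\Pi_i=1$, it equals $p^0(\ell(x-2id))$ for $|x-2id|\le Y/\ell$. Elsewhere it is at most $1/3$.

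\subsection{Strategy and main results}
We look for a solution with one pulse at each active site, and take the shapes of all pulses as the unknown.
\begin{enumerate}
\item[\textbf{I.}]\textbf{Local analysis.} If the pulses lie locally close to the lattice $\mathbf L(\Z^2)$, the medium fires exactly where rule 90 says it should.
\item[\textbf{II.}]\textbf{Global analysis.} If congruent parts of the gasket carry nearly equal shapes, the pulses do lie locally close to the lattice. The response of the medium reproduces this near-equality.
\end{enumerate}
A fixed point argument then gives the following result.

\begin{theo}\label{main}
Let $W\in\N_0$. There is $r_0$ such that, for every sufficiently large $\ell$, there are $\eps>0$ and a compact rectangle $\mathcal R\subset\R^2$ with the following property. Let $\hat f,\hat g$ be $\eps$-close in $C^1(\mathcal R)$ to the kinetics \eqref{kin}, and let $0\le D\le\eps^2$. Let $\Pi$ be a seed of width at most $W$, with orbit $\calA$.

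For all uniformly continuous initial data within $\eps$ of $(0,v_\Pi)$ in the supremum norm, the solution $(\hat u,\hat v)$ of \eqref{RD} with kinetics $\hat f,\hat g$ exists for all $t\ge0$ and stays in $\mathcal R$. Moreover, there are points $P_z\in\R\times(0,\infty)$, $z\in\calA$, such that:
\begin{enumerate}[label=(\roman*)]
\item The discs of radius $r_0$ about the $P_z$ are disjoint. The excited set $E\coloneqq\{\hat u\ge\Lambda\}$ is contained in their union and meets each of them.
\item $|P_z-P_{z'}-\mathbf L(z-z')|\le\ell^{-1/5}|z-z'|$ for all $z,z'\in\calA$.
\item There are vectors $\mathbf e_\pm$ within $\ell^{-1/5}$ of $(\pm d,T)$ such that
\[
|P_{(a,b)}-P_0-a\mathbf e_+-b\mathbf e_-|\le\ell^{-1/5}\log(2+a+b).
\]
\item The solution differs from the rest state at $(x,t)$ by at most $C_\ell\, e^{-\min\{t,\delta\}/4}$, where $\delta$ is the distance from $(x,t)$ to the nearest $P_z$.
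\end{enumerate}
\end{theo}

\begin{cor}\label{cor}
There is a system \eqref{RD} with polynomial kinetics and $D>0$, and an open set of initial data containing compactly supported perturbations of its stable rest state, for which $2^{-j}E$ converges locally in the Hausdorff sense to an infinite Sierpinski gasket as $j\to\infty$. Generation $n$ consists of exactly $2^{s(n)}$ pulses, where $s(n)$ is the binary digit sum of $n$.
\end{cor}
\begin{proof}
Take $\Pi=1$ and approximate $f,g$ in $C^1(\mathcal R)$ by polynomials that vanish at the origin. By (i) and (iii), the limit is the image of the closure of $\bigcup_j2^{-j}\calG$ under $(a,b)\mapsto a\mathbf e_++b\mathbf e_-$.
\end{proof}

\begin{remark}
The number of pulses present at one time is unbounded: the $2^j$ pulses of generation $2^j-1$ occur within a time $O(j)$, and each is excited for at least one time unit by \eqref{flush}. For a scalar equation $u_t=u_{xx}+f(u)$, the number of sign changes of $u_x$ cannot increase \cite{An}. Replication thus requires two components.
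\end{remark}

\subsection{Local analysis}\label{s:local}
A \emph{configuration} is a family $q=(q_z)_{z\in\calA}$ with $q_z\in\calQ^{o_z}$. It determines positions $P_z=(x_z,t_z)$ by
\[
P_{(i,-i)}=(2id,\ell+11),\qquad P_z=P_{z^-}+\Delta^{o_z}(q_{z^-}).
\]
We call $q$ \emph{regular} if these points satisfy Theorem~\ref{main}(ii). For regular $q$ let
\[
u^q\coloneqq\sum_{z\in\calA}U_z,\qquad U_z\coloneqq U_{q_z}(\cdot-P_z),
\]
and let $v^q$ solve $v_t=g(u^q,v)$ with $v(\cdot,0)=v_\Pi$. Near $P_z$ we use the coordinates $y=\ell(x-x_z)$ and $\sigma=t-t_z$. The \emph{zone} of $z$ is the interval $|y|\le Y$, and its \emph{window} is $\{o_zy\in J,\ |\sigma|\le2\}$. Let $p_z$ be the restriction of $v^q$ to the zone at time $t_z-\ell-11$. Let $e_z$ be the restriction of $(u^q-U_z)/\Lambda$ to the window.

The \emph{remoteness} of $z$ from $(x,t)$ is $\max\{|x-x_z|,t-t_z\}$. By regularity, at most $C(1+R/\ell)^2$ sites with $t_z<t+1$ have remoteness at most $R$.

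\begin{lemma}\label{l:response}
Let $q$ be regular.
\begin{enumerate}[label=(\roman*)]
\item We have $\|p_z-p^0(o_z\,\cdot)\|\le C/\ell$ and $\|e_z\|\le1/\ell$. At the start of the window, $\bar v^q=p_z-M-2$.
\item We have $0\le v^q\le V+3$, and $v^q\le1/2$ outside the \emph{boxes}
\[
\{|x-x_z|\le2\vartheta+4,\ -1.01\ell\le t-t_z\le2+\tau_0\},\qquad z\in\calA .
\]
\item Suppose that $\bar v^q\le-3$ at the end of every window. Then at each point outside the windows, either $\bar v^q\le-3$, or $\bar v^q\le-1$ and $\bar u^q\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x$ and write $r_z=|x-x_z|$. To each site with $r_z\le1.2\ell$ attach the time interval $[t_z-1,t_z+1.2\ell]$. By regularity, two such intervals are more than $\ell/4$ apart, unless they belong to adjacent sites of one generation with $x$ between them. We call the components of their union \emph{episodes}. Each episode has one or two sites. By Lemma~\ref{l:signal}(i), all other sites together contribute at most $e^{-\ell/10}$ to $u^q$ and $|\partial_tu^q|$. In particular, $u^q$ is below the band between episodes, and $\|e_z\|\le1/\ell$.

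The \emph{core} of an episode extends from $\min_z(t_z+r_z/2)-\vartheta$ to $\max_z(t_z+r_z/2)+\vartheta$. By Lemma~\ref{l:signal}(ii), whenever $u^q$ is in the band, $\ell\,\partial_t\log u^q$ is at least $\vartheta/3$ before the core and at most $-\vartheta/3$ after it. So outside the core $u^q$ spends a time of at most $132/\vartheta$ in the band. By \eqref{gv}, this raises a small value of $v^q$ by at most $264\lambda/\vartheta<1/4$. It remains to examine the core. Note that $\ell+\log m=d+O(\ell^{-1/2})$ for every shape.

\emph{Case 1: two sites.} Their distances are $d-\xi$ and $d+\xi+o(1)$, where $-o(1)\le\xi\le0.2\ell+C$. If $\xi\le1$, Lemma~\ref{l:signal}(iii) gives $u^q\ge e^\xi+e^{-\xi}-o(1)\ge2-o(1)$ on the core. If $\xi\ge1$, the signal of the nearer site has logarithm at least
\[
\xi-(\xi+\vartheta+1)^2/(0.39\ell)-o(\xi)\ge0.4\,\xi.
\]
Thus $u^q$ is above the band on the core. This is the cancellation rule.

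\emph{Case 2: one site, with $r=r_z>2\vartheta+4$ and $|r-d|\ge1$.} If $r\le\ell/2$, then $U_z\ge c\,e^{\ell-r}$ on the core by \eqref{kernel}. If $r\ge\ell/2$, Lemma~\ref{l:signal}(iii) gives $|\log U_z|\ge1-o(1)$. Again $u^q$ avoids the band on the core.

\emph{Case 3: one site, with $|r-d|\le1$.} The adjacent site of the same generation on this side is inactive, since it would otherwise belong to the episode. So $z$ has a child $z'$ on this side. By \eqref{peak}, in the coordinates of $z'$ we have on the core
\[
|\ell\log u^q+o_{z'}y|\le2(\vartheta+2)^2+2.
\]
By the choice of $Y$, the band is avoided unless $x$ lies in the zone of $z'$.

In the zone, put $s=\sigma+s_1+\ell+11$. Then $\ell\log u^q=-o_{z'}y-2s^2+O(1/\ell)$ for $|s|\le s_1$, and $u^q$ is below the band at all times of the episode with $|s|\ge s_0$. If $v^q\le e^{-\ell}$ at the start, comparison with \eqref{detect} gives the estimate for $p_{z'}$. Afterwards $v^q$ follows $g_0$ until the next episode, which is that of $z'$. At $\sigma=-2$ we therefore have $\bar v^q=p_{z'}-M-2$ where $p_{z'}\ge M-8$, and $\bar v^q\le-10$ elsewhere. Every site of positive generation arises in this way. For generation $0$ the same conclusions hold by the choice of $v_\Pi$.

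\emph{Case 4: one site, with $r\le2\vartheta+4$.} We have $g\le1$ for $v\ge201$. Up to $\sigma=2$ it follows that $v^q\le V+3$ in the window of $z$, and $v^q\le V-3$ if $o_zy\notin J$. For $2\le\sigma\le2+\tau_0$, condition \eqref{flush} gives $g=-\lambda v$, so that $v^q\le1/4$ at the end of this time. From $\sigma=2$ to the end of the core, $u^q\ge c\Lambda$ is above the band. Hence $v^q\le1/2$ for the rest of the episode.

Except in the zone of Case 3, an episode therefore ends with $v^q\le1/2$. The next one then starts with $v^q\le e^{-\lambda\ell/4}$. Induction over the episodes at $x$ proves all claims.
\end{proof}

Two boxes that meet a given interval of length $2$ are at least $2.9\ell$ apart in time, measured between their sites. Each box lasts less than $1.1\ell$. We shall compare two translates of a configuration. In a period of length $\tau$, the set of times at which such an interval meets a box of either translate has measure at most
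\begin{equation}\label{duty}
2.2\ell+0.76\tau.
\end{equation}

\subsection{Global analysis}\label{s:global}
Two triangles of equal level have different surroundings, which they feel mainly near their corners. A discrepancy at a corner is passed on along the lines of descent and reappears wherever two such lines meet, that is, at the bridges. The following weight allows for this.

Let $\calS$ be a triangle of level $j$ and $w\in\calS$. Let $\rho(w)-1$ be the link distance from $w$ to the nearest corner of $\calS$. In the word formed by the last $j$ letters of $w$, mark every maximal run of $\sR$'s that directly follows an $\sL$, and every maximal run of $\sL$'s that directly follows an $\sR$. Let $\gamma(w)$ be the number of marked letters, and put
\[
\omega(w)\coloneqq16^{\gamma(w)}\rho(w)^{-2}.
\]
Consider the bridge between $\su\sL\sR^i$ and $\su\sR\sL^i$. Its \emph{parallelogram} is the union of the two lines of descent from $\su\sO^{i+1}$ to its ends. It consists of both sides of the triangle with prefix $\su\sO$, the right side of the one with prefix $\su\sL$, and the left side of the one with prefix $\su\sR$.

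\begin{lemma}\label{l:weight}~
\begin{enumerate}[label=(\roman*)]
\item Along a link, $\omega$ changes by a factor of at most $64$.
\item Summed over the right or left side of $\calS$, $\sum\min\{\ell^{-1/2},\omega\}\le C\ell^{-1/4}$.
\item Let $w_*$ be an end of a bridge in $\calS$. Summed over its parallelogram, $\sum\omega\le C\omega(w_*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In $\su\mathsf X\mathsf Y^i$ and $\su\mathsf Y\mathsf X^i$ the marks within $\su$ agree. The last $i$ letters are marked in both words if the link is a bridge, and in neither otherwise. So $\gamma$ changes by at most one, and so does $\rho$.

(ii) On these sides $\gamma=0$, and the $m$th site, $0\le m<2^j$, has $\rho\ge1+\min\{m,2^j-1-m\}$.

(iii) Let $\su$ contain $\gamma_0$ marked letters, so that $\gamma(w_*)\ge\gamma_0+i$. A site $w$ at link distance $k$ from $w_*$ has $\rho(w_*)\le(1+k)\rho(w)$. The sites with prefix $\su\sO$ have $\gamma=\gamma_0$ and $k\le2^{i+1}$. They contribute at most $C8^i16^{\gamma_0}\rho(w_*)^{-2}$.

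There are at most $2^{i-m}$ sites in which $\su\sL$ is followed by a run of exactly $m$ letters $\sR$. They have $\gamma\le\gamma_0+m+1$ and $k\le2^{i-m}$. The prefix $\su\sR$ is symmetric. These sites contribute at most
\[
C16^{\gamma_0}\rho(w_*)^{-2}\sum_{m=0}^i16^m8^{i-m}\le C\omega(w_*).\qedhere
\]
\end{proof}

Let $\phi$ be the translation from $\calS$ onto another triangle of the same level. We let $\phi$ act on the clusters as the translation by $N$ times the same vector. For $z\in\calC_w$ with $w\in\calS$, put $\rho(z)=\rho(w)$ and $\omega(z)=\omega(w)$. We call $z$ \emph{interior} if $\rho(z)\ge10$. By Lemmas~\ref{l:chain} and~\ref{l:cells}, $\phi$ is a bijection between the interior sites of the two triangles, and it respects parents.

\begin{definition}
Let $\calK$ be the set of configurations such that
\begin{equation}\label{K}
\|q_z-q_{\phi z}\|\le\omega(z)
\end{equation}
for all $\calS$, all $\phi$ and all interior $z$.
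\end{definition}
The set $\calK$ is convex and contains $(q^0(o_z\,\cdot,\cdot))_z$. The left-hand side of \eqref{K} never exceeds $2\ell^{-1/2}$, so the condition holds automatically if $\rho(z)<20$.

\begin{lemma}\label{l:rigid}
Every $q\in\calK$ is regular and satisfies Theorem~\ref{main}(iii). For interior sites $z,z'$,
\begin{equation}\label{shift}
\|q_{z'}-q_{\phi z'}\|+|(P_{z'}-P_z)-(P_{\phi z'}-P_{\phi z})|\le C^{1+|z-z'|}\omega(z).
\end{equation}
\end{lemma}
\begin{proof}
To a link from $w$ to $w'$ assign the vector $P_{Nw'}-P_{Nw}$. Suppose first that $w$ is the parent of $w'$. By Lemma~\ref{l:cells}, this vector is a signed sum of at most $3N$ steps from sites in $\calC_w\cup\calC_{w^-}$, plus an exact initial offset if $w=0$. The same is true of $P_z-P_{Nw}$ for $z\in\calC_w$. By \eqref{steps}, these vectors are within $C\ell^{-1/2}$ of their values on the lattice. By \eqref{steps} and \eqref{K}, the vector of such a link in $\calS$ changes under $\phi$ by at most
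\begin{equation}\label{defect}
C\min\{\ell^{-1/2},\omega(w)\}.
\end{equation}
Near the corners this holds because $\omega$ is bounded below there.

By Lemma~\ref{l:weight}(ii), the total vectors along the right sides of any two triangles of equal level differ by at most $C\ell^{-1/4}$. The same holds for left sides. Each of the two lines of descent in a parallelogram consists of one right side, one left side and one further link, with all sides of the same level. On subtracting, the sides cancel up to $C\ell^{-1/4}$, and one link to the right minus one link to the left remains. So the vector of \emph{every} bridge is within $C\ell^{-1/4}$ of its value on the lattice. Summing along the chains of Lemma~\ref{l:chain} gives regularity.

By \eqref{defect} and Lemma~\ref{l:weight}(iii), the vector of a bridge in $\calS$ changes under $\phi$ by at most $C\omega(w_*)$. Summing along a chain in $\calS$ and using Lemma~\ref{l:weight}(i) gives \eqref{shift}.

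Finally let $E_j\coloneqq P_{(2^jN,0)}-P_0$. The comparison of sides gives $|E_{j+1}-2E_j|\le C\ell^{-1/4}$. Hence $|E_j-2^jN\mathbf e_+|\le C\ell^{-1/4}$ for some $\mathbf e_+$ and all $j$, and likewise on the left. The line of descent from $0$ to $w\in\calG$ consists of one side and one further link for each letter $\sR$ or $\sL$ in the address of $w$. Each such piece contributes an error of at most $C\ell^{-1/4}$, which proves Theorem~\ref{main}(iii).
\end{proof}

We next show that the medium improves on \eqref{K}. Fix $q\in\calK$, $\calS$, $\phi$ and a site $z$ with $\rho(z)\ge20$. Write $(u,v)$ and $(u',v')$ for $(u^q,v^q)$ in coordinates centred at $P_z$ and $P_{\phi z}$, respectively. Both are defined for $t\ge-t_0$, where $t_0\coloneqq\min\{t_z,t_{\phi z}\}\ge c\,\ell\rho(z)$.

\begin{lemma}\label{l:compare}
We have $\|p_z-p_{\phi z}\|+\|e_z-e_{\phi z}\|\le C\omega(z)/\ell$.
\end{lemma}
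\begin{proof}
We pair the signal of each interior site $z'$ in $u$ with that of $\phi z'$ in $u'$, and leave all other signals unpaired. Consider a point $(x,t)$ with $t\le2$. A pair, or an unpaired site $z'$, contributes to $|u-u'|+|u_x-u'_x|$ at most
\[
e^{1.01\ell-0.99R}\,C^{1+|z-z'|}\omega(z),
\]
where $R$ is the smallest remoteness involved. For unpaired sites of $u'$, read $\phi z$ for $z$ in the exponent. If the centres of a pair differ by at most one, this follows from Lemma~\ref{l:signal}(i) and \eqref{shift}. In the other cases we bound each signal separately and use $C^{1+|z-z'|}\omega(z)\ge1$. For a pair this is \eqref{shift}. For an unpaired site it holds because $|z-z'|\ge c\rho(z)$ by Lemma~\ref{l:chain}.

By regularity, a contributing site has $|z-z'|\le C(1+(R+|x|+|t|)/\ell)$. Hence all terms with $R\ge R_0$ together contribute at most
\begin{equation}\label{sum}
\omega(z)\exp\big(1.03\ell+(|x|+|t|)/100-0.98R_0\big).
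\end{equation}
In the window, every contributing site other than $z$ has remoteness at least $1.4\ell$. So $\|e_z-e_{\phi z}\|\le e^{-\ell}\omega(z)$.

Detection in the zone starts at $t_1\coloneqq-(s_0+s_1+\ell+11)$ and lasts a bounded time. During this time every contributing site other than the parent has remoteness at least $1.9\ell$. The parent enters only through the remainder in \eqref{peak}, because the coordinates are tied to the point $(x_*,t_*)$ of its signal. Since $\|q_{z^-}-q_{\phi z^-}\|\le64\omega(z)$, we obtain $|\ell\log u-\ell\log u'|\le C\omega(z)/\ell$ during detection. By Gronwall's inequality it remains to estimate $v-v'$ at time $t_1$.

We have
\[
(v-v')_t=a\,(v-v')+g(u,v')-g(u',v').
\]
By \eqref{gv}, $a\le1$ always, and $a=-\lambda$ when $v,v'\le1$. The latter holds on $[t_1-1.8\ell,t_1]$, since earlier boxes over the zone lie at least two generations before $z$. Together with \eqref{duty}, it holds on at least a tenth of every interval $[t_1-\tau,t_1]$. So the integral of $a$ over this interval is at most $-9\tau$.

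On $[t_1-0.7\ell,t_1]$ both $u$ and $u'$ are below the band, so the forcing vanishes. At earlier times we use $|\partial_ug|\le C\ell$ and \eqref{sum} with $R_0=0$. This gives
\[
|v-v'|(t_1)\le Ce^{-9(t_0+t_1)}+C\ell\,\omega(z)\int_{0.7\ell}^\infty e^{1.05\ell-8\tau}\,d\tau\le\omega(z)/\ell,
\]
where we used $t_0+t_1\ge c\,\ell\rho(z)$.
\end{proof}

\subsection{Perturbations of the system}\label{s:pert}
From now on $\ell$ is fixed, and constants may depend on it. The values of $(u^q,v^q)$, $q\in\calK$, form a bounded set. Let $\mathcal R$ contain its $2$-neighbourhood. Cut off $\hat f-f$ and $\hat g-g$ outside the $1$-neighbourhood to obtain $f_1,g_1$ of size $C\eps$ in $C^1(\R^2)$.

Let $S^q\coloneqq u^q_t-u^q_{xx}+u^q$, which equals $\Lambda\ell q_z$ near $P_z$ and vanishes elsewhere. For $q\in\calK$ we solve
\begin{equation}\label{open}
\hat u_t=\hat u_{xx}-\hat u+S^q+f_1(\hat u,\hat v),\qquad\hat v_t=D\hat v_{xx}+(g+g_1)(\hat u,\hat v)
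\end{equation}
with the initial data of Theorem~\ref{main}. Let $\chi_1$ be smooth, supported in $[-1,1]$ and equal to one on $[-3/4,3/4]$. On the window of $z$ put
\[
\zeta_z\coloneqq\chi_1(\sigma)\big[h(\hat u/\Lambda,\hat v-V)-h(\bar u^q,\bar v^q)\big].
\]
For functions on $\R\times[-t_0,2]$ we use the norm $\|\beta\|_*\coloneqq\sup e^{-(|x|+|t|)/4}|\beta|$.

\begin{lemma}\label{l:lin}
Let $-C\le a\le1$, with $a=-\lambda$ outside the boxes of two translates of a regular configuration. For small $D\ge0$, bounded solutions of $\beta_t=D\beta_{xx}+a\beta+F+D\partial_xF_1$ satisfy
\[
\|\beta\|_*\le C\big(e^{-t_0/4}\|\beta(\cdot,-t_0)\|+\|F\|_*+\sqrt D\,\|F_1\|_*\big).
\]
The same estimate holds without weights.
\end{lemma}
\begin{proof}
Let $T_1=100\ell$. By \eqref{duty}, the integral of $a$ along a path of duration $T_1$ that stays within distance one of its starting point is at most $-20T_1$. Along any other path it is at most $T_1$. In the Feynman-Kac formula, the contribution of the other paths tends to zero with $D$, also in the presence of the weight $e^{|x|/4}$. So for small $D$, the evolution over time $T_1$ has norm at most $e^{-10T_1}$, with or without the spatial weight. For $F_1=0$ the claim follows from Duhamel's formula. In general, first subtract the solution of $\beta_t=D\beta_{xx}-\beta+D\partial_xF_1$ with zero data, whose norm is at most $C\sqrt D$ times that of $F_1$.
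\end{proof}

\begin{lemma}\label{l:pert}
For small $\eps$ and $q\in\calK$, the solution of \eqref{open} is global and within $C\eps$ of $(u^q,v^q)$. We have $\|\zeta_z\|\le C\eps$, and the $3/4$-H\"older constant of $\zeta_z$ in $\sigma$ is at most one. If $\rho(z)\ge20$, then $\|\zeta_z-\zeta_{\phi z}\|\le C\eps\,\omega(z)$.
\end{lemma}
\begin{proof}
We drop the index $q$. The derivative $v_x$ solves $\beta_t=g_v\beta+g_uu_x$, so it is bounded by Lemma~\ref{l:lin} with $D=0$. The differences $\alpha=\hat u-u$ and $\beta=\hat v-v$ solve
\begin{equation}\label{ab}
\begin{aligned}
\alpha_t&=\alpha_{xx}-\alpha+f_1(\hat u,\hat v),\\
\beta_t&=D\beta_{xx}+g(\hat u,\hat v)-g(u,v)+g_1(\hat u,\hat v)+D\partial_xv_x .
\end{aligned}
\end{equation}
Hence $\|\alpha\|\le C\eps$. As long as $\|\beta\|\le1/2$, Lemma~\ref{l:lin} applies by \eqref{gv} and Lemma~\ref{l:response}(ii), and gives $\|\beta\|\le C\eps$. This bound therefore holds for all time, and $\|\zeta_z\|\le C\eps$.

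The functions $u,v,\hat u,\hat v$ solve heat equations, with diffusivities in $[0,1]$ and bounded right-hand sides. They are thus uniformly $7/8$-H\"older in time for $t\ge1$. Interpolation with the supremum bound gives the H\"older bound for $\zeta_z$.

Now let $\delta$ denote the difference between a function centred at $P_z$ and the same function centred at $P_{\phi z}$. By \eqref{sum}, $\|\delta u\|_*+\|\delta u_x\|_*\le C\omega(z)$, and also $e^{-t_0/4}\le C\omega(z)$. Applying Lemma~\ref{l:lin} with $D=0$, first to $\delta v$ and then to $\delta v_x$, gives $\|\delta v\|_*+\|\delta v_x\|_*\le C\omega(z)$.

Write $\delta[g(\hat u,\hat v)]=\hat a\,\delta\hat v+\hat a_1\delta\hat u$ and $\delta[g(u,v)]=a\,\delta v+a_1\delta u$, with coefficients obtained by averaging $\nabla g$ along segments. Then $|\hat a-a|+|\hat a_1-a_1|\le C\eps$, and $\hat a$ satisfies the hypotheses of Lemma~\ref{l:lin}. Applying $\delta$ to \eqref{ab} therefore gives
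\begin{align*}
\|\delta\alpha\|_*&\le C\eps\big(\omega(z)+\|\delta\alpha\|_*+\|\delta\beta\|_*\big),\\
\|\delta\beta\|_*&\le C\|\delta\alpha\|_*+C\eps\big(\omega(z)+\|\delta\beta\|_*\big).
\end{align*}
Both norms are finite, so both are at most $C\eps\,\omega(z)$. The same averaging argument for $h$ gives the last claim.
\end{proof}

\subsection{The fixed point: proof of Theorem~\ref{main}}
There are finitely many seeds of width at most $W$, so it suffices to treat one. For $q\in\calK$ define
\[
\Psi(q)_z\coloneqq\mathcal E(p_z,e_z,\zeta_z),
\]
where \eqref{emit} is reflected in $y$ if $o_z=-1$. By Lemmas~\ref{l:emit}, \ref{l:response} and~\ref{l:pert}, $\Psi(q)_z$ is within $C/\ell+C_\ell\eps$ of $q^0(o_z\,\cdot,\cdot)$, with $C$ independent of $\ell$. The inequalities of Lemma~\ref{l:emit}(i) and (ii) persist up to $C_\ell\eps$, so $\Psi(q)_z$ vanishes for $|\sigma|\ge1$. Its H\"older constant is $O(\ell)$. Hence $\Psi(q)_z\in\calQ^{o_z}$. For $\rho(z)\ge20$, Lemmas~\ref{l:emit}, \ref{l:compare} and~\ref{l:pert} give
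\[
\|\Psi(q)_z-\Psi(q)_{\phi z}\|\le(C/\ell+C_\ell\eps)\,\omega(z)\le\omega(z),
\]
provided $\ell$ is large and then $\eps$ is small. Thus $\Psi(\calK)\subset\calK$.

In the product of the weak-$*$ topologies of $L^\infty$, the set $\calK$ is convex, compact and metrisable. If $q^k\to q$ in this topology, then each signal converges uniformly and each position converges. So $u^{q^k}$, $v^{q^k}$ and the solutions of \eqref{open} converge locally uniformly, and each $\Psi(q^k)_z$ converges uniformly. By the Schauder-Tychonoff theorem, $\Psi$ has a fixed point $q$.

At the fixed point, the function $\bar u$ in \eqref{emit} equals $\bar u^q$ on each window. By Lemma~\ref{l:emit}(ii), the term $b(\ell\log u)\kappa(v)$ vanishes along the solution of \eqref{emit}. Its $v$-component therefore solves $v_t=g(u^q,v)$, and it equals $v^q$ by Lemma~\ref{l:response}(i). Consequently
\[
q_z=\big(h(\bar u^q,\bar v^q)+\zeta_z\big)_+=h(\hat u/\Lambda,\hat v-V)\qquad\text{for }|\sigma|\le3/4 .
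\]
At all other points $S^q=0$. There, by Lemma~\ref{l:emit}(i) and Lemma~\ref{l:response}(iii), $(\bar u^q,\bar v^q)$ keeps a fixed positive distance from the support of $h$. So $h(\hat u/\Lambda,\hat v-V)=0$ as well. Hence $S^q=\Lambda\ell\,h(\hat u/\Lambda,\hat v-V)$ everywhere. Since the cut-off of $f_1,g_1$ is inactive, \eqref{open} is the system \eqref{RD} with kinetics $\hat f,\hat g$. By uniqueness, $(\hat u,\hat v)$ is the solution in question.

Statements (ii) and (iii) are contained in Lemma~\ref{l:rigid}. By Lemma~\ref{l:signal}(i), $u^q\le\Lambda/2$ outside discs about the $P_z$ whose radius $r_0\ge2$ does not depend on $\ell$. By \eqref{flush}, $u^q(x_z,t_z+2)\ge(K+2)\Lambda$. The discs are disjoint by (ii), which proves (i).

For (iv), centre the coordinates at the given point. Subtract from $(\hat u,\hat v)$ the rest state, that is, the equilibrium of $(\hat f,\hat g)$ near the origin. The argument used for \eqref{ab} bounds the $\|\cdot\|_*$-norm of the difference by $C(e^{-t/4}+\|S^q\|_*)$, and $\|S^q\|_*\le Ce^{-\delta/4}$. \qed

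\section{Outlook and discussion}\label{s:outlook}
Theorem~\ref{main} ties an automaton with replication to a continuous excitable medium in a quantitative way and uniformly in time. The pulses may drift from an exact lattice by $O(\log t)$, but neighbouring pulses never lose their alignment. No restoring force acts on them. The alignment is kept because the displacements cancel around each parallelogram of the gasket.

\medskip
Lemmas~\ref{l:weight} and~\ref{l:rigid} use nothing about the kinetics beyond \eqref{steps}. The remaining estimates express that a pulse quickly forgets the shape of its parent and that distant pulses interact exponentially weakly. We expect the same mechanism to underlie the gaskets of \cite{HO1,HO2}, whose edges are formed by travelling pulses. Verifying the local properties for those equations, or for the Gray-Scott model, remains open and may require computer assistance.

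\medskip
Our parameter $\ell$ depends on the width of the seed. For an arbitrary infinite configuration, two lines of descent that meet need not pass through congruent surroundings. We then expect their displacements to accumulate until a cancellation fails. Accordingly, the theorem makes no claim about topological entropy. It would be interesting to know whether a homogeneous medium with positive diffusivities can carry all orbits of a chaotic automaton, such as the collision subsystem of \cite{KRU}, in a structurally stable way.

\appendix
\section{Proof of Lemma~\ref{l:emit}}\label{app}
We have $0\le h\le3B$ and $0\le v\le V+3$. On this range the nonlinearities in \eqref{emit} are Lipschitz uniformly in $\ell$, and $G\le(4\pi t)^{-1/2}$. Existence, uniqueness and Lipschitz dependence follow by iteration and the singular Gronwall inequality.

Let $\zeta=0$. By uniqueness, $q=0$ and $\bar v=\sigma+p-M$ for $\sigma\le-1/10$. This gives the first half of (i). Put
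\[
m(\sigma)\coloneqq\int q(y,\sigma)\,dy\le6BY,\qquad H(\sigma)\coloneqq\int G(0,\sigma-\sigma')m(\sigma')\,d\sigma'.
\]
By \eqref{kernel}, $\int|G(x,t)-G(0,t)|\,dt\le|x|/2$. Hence $|\bar u-H|\le1/2$ for large $\ell$. Moreover,
\begin{equation}\label{hold}
|H(\sigma)-H(\sigma')|\le C_2B|\sigma-\sigma'|^{1/2},
\end{equation}
where $C_2$ depends only on $Y$. Let $I\subset J$ be an interval of length $m_0>0$ on which $p^0\ge M-1/10$.

\emph{Onset.} Let $\sigma_2$ be the first time at which $H=K-1$. Up to this time $\bar v=\sigma+p-M$. If $\sigma_2>1/2$, then $\bar v\ge1/20$ on $I\times[1/4,1/2]$. This gives $H(1/2)\ge cB>K$ for large $B$, a contradiction. So $-1/10\le\sigma_2\le1/2$. Let $\sigma_1\ge-1/10$ be the last time before $\sigma_2$ at which $H=3$. By \eqref{hold},
\[
\sqrt{\sigma_2-\sigma_1}\ge(K-4)/(C_2B).
\]

\emph{Persistence.} Put $\sigma_3\coloneqq\sigma_2+1/(2\lambda(V+3))\le0.51$. On $I\times[\sigma_1,\sigma_2]$ we have $\bar v\ge-3/10$. Since $v_\sigma\ge-\lambda(V+3)$, it follows that $\bar v\ge-1$ on $I\times[\sigma_1,\sigma_3]$. Suppose that $H\ge3$ on $[\sigma_1,\sigma]$ for some $\sigma\in[\sigma_2,\sigma_3]$. Then $m\ge m_0B$ on this interval, so
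\[
H(\sigma)\ge c\,m_0B\sqrt{\sigma-\sigma_1}\ge c\,m_0(K-4)/C_2
\]
with an absolute constant $c$. We choose $K$, independently of $B$, so that the right-hand side exceeds $3$. By continuity, $H\ge3$ and $m\ge m_0B$ on all of $[\sigma_1,\sigma_3]$. This proves (iii) with $c_1=m_0/(2\lambda(V+3))$.

\emph{Termination.} On $[\sigma_3,2]$ we have $H\ge c_1B\,G(0,3)\ge K+2$ for large $B$. Hence $v_\sigma=-\lambda v$ there. Since $\bar v\le0.61$ at $\sigma=0.51$, we get $\bar v\le-3$ for $\sigma\ge3/4$, which completes (i). Finally, $\bar v\ge-10$ before $\sigma_2$ and $\bar u\ge5/2$ after it, which is (ii). \qed

\end{document}
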